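# Integration on the null cone: Conformally flat spacetimes with constant Ricci eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain all conformally flat spacetimes whose Ricci tensor has constant eigenvalues, in every dimension $n\ge3$ and for every Segre type. The conformally flat radiation metrics form one subclass. Apart from products of spaces of constant curvature and two kinds of homogeneous space, these spacetimes are given, locally on a dense open set, by a single explicit Kundt line element. We then decide, except for two borderline families, which of them extend to geodesically complete spacetimes of the same class. For pure radiation with any cosmological constant, and for a nilpotent Ricci tensor, the criterion is both necessary and sufficient. In particular, there are complete conformally flat spacetimes with vanishing scalar invariants which are not plane waves.

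## 1. Introduction

Edgar and Vickers [1] used operators invariant under null rotations to derive the general four-dimensional conformally flat pure radiation metric, which had been found by Edgar and Ludwig [2]. Edgar and Machado Ramos [3] extended the calculation to a non-zero cosmological constant $\Lambda$, and the resulting metrics belong to the family of Ozsváth, Robinson and Rózga [4]. More recently Ortaggio, Voldřich and Barrientos [5] classified the Kundt spacetimes of Weyl and traceless-Ricci type N in all dimensions $n\ge4$, which takes care of pure radiation in higher dimensions.

In the conformally flat radiation metrics the eigenvalues of the Ricci tensor are constant. In this paper we keep that property and conformal flatness, and drop all other assumptions. Several parts of the larger class are known. Honda and Tsukada studied the cases where the Ricci operator squares to zero [6] or the spacetime is homogeneous [7], and Calvaruso [8] studied curvature homogeneous cases in three dimensions. Galaev [9] found the conformally flat metrics with a recurrent null vector. Four-dimensional examples occur among the metrics with vanishing invariants [10] and among those of Podolský and Ortaggio [11].

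We shall show that, wherever the Ricci tensor has real eigenvalues and a fixed non-diagonal Segre type, the metric is

$$
g=\big\langle dz+(\omega z+ra)\,du,\ dz+(\omega z+ra)\,du\big\rangle-2\langle a,z\rangle\,du\,\big(dr-\langle b,z\rangle\,du\big). \tag{1}
$$

Here $z$ ranges over a fixed linear or quadratic section of the null cone of $n$-dimensional Minkowski space. The vectors $a(u)$, $b(u)$ and the skew operator $\omega(u)$ are arbitrary, except that $a$ lies in a fixed subspace. Complex eigenvalues force the spacetime to be one of the homogeneous examples of [7]. The full list is theorem 1.

Our second result, theorem 2, is global. The metrics of [1] are singular on the envelope of their wave fronts [12], whereas some waves in anti-de Sitter space are non-singular [13]. We show that, outside two borderline families, the causal character of $a$ decides whether (1) has a geodesically complete extension.

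The method replaces the invariant operators of [1] by Brinkmann's immersion of a conformally flat space in a null cone [14], which was also used in [7]. This brings the problem close to the theory of isoparametric hypersurfaces, and we borrow the focal set arguments of Cartan and Münzner [15]. Indeed, in the notation of section 2 and for large $t$, the map $(tx-y/t)/\sqrt2$ is a timelike hypersurface of anti-de Sitter space with constant principal curvatures. Such hypersurfaces were classified by Xiao [16], and the division into cases in theorem 1 is a counterpart of that classification. We do not use it, since the metric induced on the hypersurface is not $g$. We have not found the general line element (1), or the completeness criterion, in the literature.

Sections 3 and 4 carry out the integration, section 5 deals with invariants, and section 6 with geodesics.

## 2. The structure equations and the eigenvalues

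### 2.1. The immersion in the null cone

Let $(M,g)$ be smooth, connected and conformally flat, of signature $(-+\dots+)$ and dimension $n\ge3$. We write $\langle\,,\rangle$ for all scalar products. Let

$$
P=\frac1{n-2}\Big(\mathrm{Ric}-\frac{R}{2(n-1)}\,g\Big)
$$

be the Schouten tensor and $A$ the corresponding operator. The Ricci eigenvalues are constant exactly when those of $A$ are, and we assume this throughout. Conformal flatness means that $T=\nabla P$ is totally symmetric and that

$$
R(X,Y)Z=\langle Y,Z\rangle AX+\langle AY,Z\rangle X-\langle X,Z\rangle AY-\langle AX,Z\rangle Y. \tag{2}
$$

Let $V=\mathbb R^{n,2}$. Locally there is an isometric immersion $x$ of $M$ in the null cone of $V$, and we identify a tangent vector $X$ with $\partial_Xx$. Let $y$ be the null normal with $\langle x,y\rangle=1$. Then

$$
\partial_Xy=AX,\qquad \partial_XY=\nabla_XY-P(X,Y)\,x-\langle X,Y\rangle\, y. \tag{3}
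$$

The integrability conditions of this linear system are (2) and the symmetry of $T$, so $x$ exists and is unique up to $O(n,2)$. Conversely, any non-degenerate hypersurface of the cone is conformally flat, and its Schouten operator can be read off from $dy$ [7, 14].

If $X$ is an eigenvector field of $A$ with eigenvalue $\nu$, then differentiating $AX=\nu X$ gives

$$
T(Z,X,Y)=\langle\nabla_ZX,(\nu-A)Y\rangle. \tag{4}
$$

In particular $T$ vanishes whenever two of its arguments lie in the same eigenbundle.

### 2.2. A transport equation

We recall the algebra of a self-adjoint operator in Lorentzian signature [17]. Its generalised eigenspaces are mutually orthogonal. They are spacelike, and hence true eigenspaces, with one exception. Either one real eigenvalue has a generalised eigenspace containing timelike vectors, or a simple complex conjugate pair belongs to a timelike 2-plane.

Let $\nu$ have a spacelike eigenspace $E_\nu$, and let $B$ be the restriction of $A-\nu$ to $E_\nu^\perp$. By (4), $\nabla_XY\in E_\nu$ for sections $X,Y$ of $E_\nu$. Hence $E_\nu$ is tangent to a totally geodesic foliation.

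The vector $f=y-\nu x$ satisfies $\langle f,f\rangle=-2\nu$ and $\partial_Xf=(A-\nu)X$. It therefore depends only on coordinates $s^i$ labelling the leaves. The derivatives $f_i$ form a basis of $E_\nu^\perp$ which is constant in $V$, and so parallel, along each leaf. Moreover

$$
\langle B^{-1}f_i,f_j\rangle=\langle\partial_ix,f_j\rangle=-\langle x,f_{ij}\rangle,\qquad \langle f_i,f_j\rangle=-\langle f,f_{ij}\rangle .
$$

Along a unit speed geodesic in a leaf, (3) gives $\ddot x=-2\nu x-f$. Putting $Q=1+2\nu B^{-1}$, we obtain in the parallel frame

$$
\frac{d^2}{dt^2}B^{-1}=-Q,\qquad \ddot Q=-2\nu Q. \tag{5}
$$

Since $\operatorname{tr}B^{-1}$ is constant, $\operatorname{tr}Q=0$. This is Cartan's identity

$$
\sum_{\mu\ne\nu}\frac{\mu+\nu}{\mu-\nu}=0, \tag{6}
$$

where the eigenvalues $\mu$ are counted with multiplicity. The real part of each term is $(|\mu|^2-\nu^2)/|\mu-\nu|^2$.

### 2.3. The possible eigenvalues

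Suppose first that all eigenvalues are real. The left side of (6), summed over all $\nu$ with multiplicity, vanishes by antisymmetry. So (6) also holds for the exceptional eigenvalue. Choosing $\nu$ with $|\nu|$ least makes every term non-negative, and so every term vanishes. The spectrum is therefore $\{\lambda\}$ or $\{\lambda,-\lambda\}$.

Suppose next that there is a complex pair $\mu,\bar\mu$. Applying (6) to a real eigenvalue of least modulus gives $|\mu|\le|\nu|$. Applying it to one of greatest modulus gives $|\mu|\ge|\nu|$. Hence every real eigenvalue equals $\pm|\mu|$.

## 3. The integration procedure: real eigenvalues

### 3.1. Preliminaries

Let $\lambda$ be the eigenvalue whose generalised eigenspace $F$ contains timelike vectors. Then $E=F^\perp$ is either zero or the eigenspace of $-\lambda\neq0$. Let $N$ be the nilpotent part of $A$. Its rank is locally constant on a dense open set, and we work on that set.

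If $N=0$, then among any three eigenvectors two share an eigenspace, so $T=0$. The space then has constant curvature $2\lambda$, or is locally a product of spaces of constant curvatures $2\lambda$ and $-2\lambda$, one of which may be a line. All these spaces are conformally flat.

Otherwise there is a null vector $\ell\in F$ such that

$$
N=\pm\,\ell\otimes\ell\qquad\text{or}\qquad N=\ell\otimes e+e\otimes\ell, \tag{7}
$$

where $e\in F$ is a unit vector orthogonal to $\ell$. In both cases $\ell$ spans the only null direction in $F\cap\ker N$.

We put $F_0=F\cap\ell^\perp$ and $\kappa(X,Y)=\langle\nabla_X\ell,Y\rangle$. We also choose a null $q\in F$ with $\langle\ell,q\rangle=1$, and with $q\perp e$ in the second case. For $Y,Z\in F$ and any $X$ we have $T(X,Y,Z)=(\nabla_XN)(Y,Z)$.

### 3.2. The wave fronts

We first show that the direction of $\ell$ is parallel along $E$. Take $\nu=-\lambda$ in (5), so that $Q=N(2\lambda+N)^{-1}$. Along a geodesic tangent to $E$, $Q$ is a linear combination of its initial value $Q_0$ and its initial derivative $Q_1$. Hence $Q_0+tQ_1$ is nilpotent for small $t$, and so for all $t$. The operator $Q_0$ has one of the forms (7), with the same null direction as $N$.

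If $Q_0$ has rank one, the identities $\operatorname{tr}Q_0Q_1=\operatorname{tr}Q_0Q_1^2=0$ give

$$
\langle Q_1\ell,\ell\rangle=\langle Q_1\ell,Q_1\ell\rangle=0 .
$$

If $Q_0=\ell\otimes e+e\otimes\ell$, then $Q_0^2=\ell\otimes\ell$, and $\operatorname{tr}Q_0^2Q_1=0$ gives $\langle Q_1\ell,\ell\rangle=0$. The coefficient of $t^2$ in $\operatorname{tr}(Q_0+tQ_1)^4$ is then

$$
4\langle Q_1\ell,Q_1\ell\rangle+4\langle Q_1\ell,e\rangle^2 .
$$

Both terms are non-negative, so both vanish.

In either case $Q_1\ell$ is null and orthogonal to $\ell$, hence proportional to $\ell$. Nilpotency then gives $Q_1\ell=0$. So the parallel transport of $\ell$ stays in $\ker Q$, and

$$
\nabla_X\ell\propto\ell\qquad(X\in E). \tag{8}
$$

We next show that $\kappa(X,Y)=0$ for $X,Y\in F_0$. In rank one, $T(\cdot,X,Y)=0$, and therefore $\pm\kappa(X,Y)=T(X,Y,q)=T(q,X,Y)=0$. In rank two,

$$
T(Z,X,Y)=\kappa(Z,X)\langle e,Y\rangle+\kappa(Z,Y)\langle e,X\rangle\qquad\text{for all } Z. \tag{9}
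$$

By (4) and (9), $\kappa(X,e)=-T(X,\ell,q)=-T(q,\ell,X)=0$. Hence $\kappa(X,Y)=T(X,Y,e)$, which is symmetric in $X$ and $Y$, so that $\kappa(e,X)=0$ as well. Equation (9) with $Z=e$ now gives $\kappa(X,Y)=0$.

Together with (8), this shows that $T$ vanishes on $\ell^\perp=F_0\oplus E$. Let $Z$ be a section of $E$ and let $X\perp\ell$. By (4), $\nabla_XZ$ is orthogonal to $(A+\lambda)F_0=F_0$. In particular $\kappa(X,Z)=-\langle\ell,\nabla_XZ\rangle=0$. We conclude that

$$
\nabla_X\ell\propto\ell,\qquad \nabla_XZ\in E\oplus\mathbb R\ell\qquad(X\perp\ell). \tag{10}
$$

Thus $\ell^\perp$ is tangent to totally geodesic null hypersurfaces, which we call the wave fronts. The bundle $F_0$ is parallel along them. Finally, (4) and (8) give

$$
2\lambda\,\kappa(q,Z)=T(q,\ell,Z)=T(Z,\ell,q)=0\qquad(Z\in E). \tag{11}
$$

### 3.3. Constructing the coordinates

Let $u$ label the wave fronts, and from now on put $f=y-\lambda x$. For $X\perp\ell$ and $Z$ a section of $E$, equations (3) give

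$$
\partial_X\ell=\nabla_X\ell,\qquad \partial_Xf=(A-\lambda)X\in E\oplus\mathbb R\ell,\qquad \partial_XZ=\nabla_XZ-\langle X,Z\rangle f .
$$

By (10) we may rescale $\ell$ so that, as a vector of $V$, it depends only on $u$. The subspace $\mathcal L=\mathbb Rf\oplus E\oplus\mathbb R\ell$ also depends only on $u$. If $E=0$, so does $f$ modulo $\ell$. Furthermore

$$
\partial_q\ell=\nabla_q\ell-(y+\lambda x). \tag{12}
$$

By (11) this shows that $\ell'=d\ell/du$ is orthogonal to $\mathcal L$.

Choose a null vector $\ell^*(u)$ with $\langle\ell,\ell^*\rangle=1$, and isometries $\Theta(u)$ from $W=\mathbb R^{n-1,1}$ onto $\{\ell,\ell^*\}^\perp$. After a further rescaling of $\ell$ and $\ell^*$, this frame obeys

$$
\ell'=\Theta a,\qquad \ell^{*\prime}=\Theta b,\qquad (\Theta w)'=\Theta\omega w-\langle b,w\rangle\ell-\langle a,w\rangle\ell^* \tag{13}
$$

for constant $w\in W$. Here $a(u),b(u)\in W$ and $\omega(u)\in\mathfrak{so}(W)$. Since $x$ is null and orthogonal to $\ell$, we can write

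$$
x=r\ell+\Theta z,\qquad \langle z,z\rangle=0 . \tag{14}
$$

We now use the freedom in $\Theta$ to confine $z$ to a fixed section $\Sigma$ of the null cone of $W$.

**(I) One eigenvalue.** Modulo $\ell$, the vector $f$ is non-zero and has constant norm. We may therefore arrange that $f\equiv\Theta c$ modulo $\ell$, for a constant $c\ne0$. Since $\langle x,f\rangle=1$, we have

$$
\Sigma=\{z\ \text{null}:\langle c,z\rangle=1\},\qquad\langle c,c\rangle=-2\lambda .
$$

We put $U=c^\perp$ and $h=c$.

**(II) Two eigenvalues.** Now $\mathcal L/\mathbb R\ell$ is non-degenerate. We may arrange that $\mathcal L=\Theta U^\perp\oplus\mathbb R\ell$ for a constant splitting $W=U\oplus U^\perp$. Here $\dim U=\dim F-1$ lies between $1$ and $n-2$, and $U$ is spacelike if $\lambda>0$ and contains timelike vectors if $\lambda<0$. We have $2\lambda x=(y+\lambda x)-f$, with $y+\lambda x\perp\mathcal L$. Hence

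$$
\Sigma=\Big\{z_1+z_2\in U\oplus U^\perp:\ \langle z_1,z_1\rangle=\frac1{2\lambda}=-\langle z_2,z_2\rangle\Big\}.
$$

We put $h=-2\lambda z_2$.

In both cases $\Sigma$ is a complete Riemannian manifold of dimension $n-2$, and $\ell'\perp\mathcal L$ says that $a(u)\in U$. Put $\alpha=\langle a,z\rangle=\langle x,\ell'\rangle$. Differentiating (14) gives

$$
dx=(dr-\langle b,z\rangle du)\,\ell+\Theta\big(dz+(\omega z+ra)du\big)-\alpha\,du\,\ell^* .
$$

The norm of this expression is (1). Since $g$ is non-degenerate, $\alpha\ne0$ and $(u,r,z)$ are coordinates.

### 3.4. The converse

Take any data of type (I) or (II), with $a(u)\in U$, and solve (13). Where $\alpha\neq0$, equation (14) defines a non-degenerate hypersurface of the cone, so (1) is conformally flat. We have

$$
\langle h,z\rangle=1,\qquad\langle h,h\rangle=-2\lambda,\qquad\langle h,dz\rangle=\langle h,a\rangle=0 .
$$

These show that the null normal is $y=\lambda x+f$, where

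$$
f=\Theta h+\sigma\ell,\qquad \sigma=\langle h,\omega z\rangle/\alpha . \tag{15}
$$

Its differential is

$$
df=\Theta\big(dh+(\omega h+\sigma a)du\big)+(d\sigma-\langle b,h\rangle du)\,\ell . \tag{16}
$$

Thus $A\ell=\lambda\ell$, and $(A-\lambda)X=dh(X)+d\sigma(X)\ell$ for $X$ tangent to $\Sigma$. By self-adjointness, $A$ acts as $\lambda$ on $TM/\ell^\perp$. The eigenvalues are therefore the constant $\lambda$ in case (I), and $\pm\lambda$ in case (II).

### 3.5. Two special cases

Pure radiation, with $\Lambda=(n-1)(n-2)\lambda$, is case (I) with $N$ of rank at most one. Then $f$ is constant on the wave fronts and we may take $f=\Theta c$, which means that $\omega c=0$. Conversely, if $\omega c=0$, then (16) gives

$$
P=\lambda g+\alpha\langle b,c\rangle\,du^2 .
$$

For $\lambda=0$ we write $z=c^*+\xi-\frac12|\xi|^2c$, where $c^*$ is null, $\langle c,c^*\rangle=1$ and $\xi\in\{c,c^*\}^\perp=\mathbb R^{n-2}$. Take $n=4$ and

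$$
a=e_1,\qquad b=-c^*+M(u)e_1-S(u)c,\qquad \omega c=0,\qquad \omega c^*=-E(u)e_2,\qquad\langle\omega e_1,e_2\rangle=0 .
$$

Then (1) becomes

$$
(d\xi_1+r\,du)^2+(d\xi_2-E\,du)^2-2\xi_1du\,\big(dr+(S-M\xi_1-\tfrac12|\xi|^2)du\big).
$$

Up to the change of signature, this is the metric of [1], whose coordinates $(t,n,a,b)$ are our $(u,-r,\xi_1,\xi_2)$.

For the second example let $n$ be arbitrary and $\lambda=0$. Take $a=c$ and $b=0$, and let $\omega c=w(u)\in\mathbb R^{n-2}$, $\omega c^*=0$ and $\omega\xi=-(w\cdot\xi)c^*$. Then

$$
g=\big|d\xi-\tfrac12|\xi|^2w\,du\big|^2+2(w\cdot\xi)\,du\,(\xi\cdot d\xi-r\,du)-2\,du\,dr . \tag{17}
$$

Here $\sigma=-w\cdot\xi$, so $A^3=0$ but $A^2\ne0$ wherever $w\ne0$. Locally these metrics belong to the family found in [9].

## 4. The integration procedure: complex eigenvalues

### 4.1. The first derivative of the curvature

By section 2.3 we may rescale $g$ so that the eigenvalues are $\mu=e^{i\theta}$ and $\bar\mu$, with $0<\theta<\pi$, together with one or both of $\pm1$. Let $E_\pm$ be the real eigenspaces. Let $\zeta$ be an eigenvector for $\mu$ with $\langle\zeta,\zeta\rangle=1$, the scalar product being extended bilinearly.

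We use a standard identity for Codazzi tensors. Let $e_j$ be a complex orthonormal eigenframe with eigenvalues $\mu_j$, and let $X,Y$ be eigenvectors with distinct eigenvalues $\nu,\nu'$. Differentiating $T(\cdot,X,X)=0$ and using (4) gives

$$
(\nabla_YT)(Y,X,X)=-2\sum_{\mu_j\ne\nu,\nu'}\frac{T(X,Y,e_j)^2}{\nu-\mu_j}.
$$

By the Ricci identity,

$$
(\nabla_YT)(Y,X,X)-(\nabla_XT)(X,Y,Y)=(\nu-\nu')\langle R(Y,X)X,Y\rangle .
$$

Substituting (2), we obtain

$$
(\nu+\nu')\langle X,X\rangle\langle Y,Y\rangle=2\sum_{\mu_j\ne\nu,\nu'}\frac{T(X,Y,e_j)^2}{(\nu-\mu_j)(\nu'-\mu_j)}. \tag{18}
$$

Now let $X\in E_+$ and $Y\in E_-$. The only components of $T$ are $T(X,Y,\zeta)$, its conjugate, and the real linear forms

$$
\psi_+(X)=T(X,\zeta,\bar\zeta),\qquad\psi_-(Y)=T(Y,\zeta,\bar\zeta).
$$

For the pair $(X,Y)$, equation (18) says that $T(X,Y,\zeta)^2/\mu$ is real. The real and imaginary parts of the bilinear form $\mu^{-1/2}T(X,Y,\zeta)$ then have zero product, so one of them vanishes identically. Hence

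$$
T(X,Y,\zeta)^2=\delta\mu\langle\beta X,Y\rangle^2,
$$

with $\delta=\pm1$ and $\beta:E_+\to E_-$ a real linear map. The pairs $(X,\zeta)$, $(Y,\zeta)$ and $(\zeta,\bar\zeta)$ give respectively

$$
\begin{aligned}
|X|^2&=\frac{\delta\,|\beta X|^2}{2(1+\cos\theta)}-\frac{\psi_+(X)^2}{2\sin^2\theta},\\
|Y|^2&=\frac{\delta\,|\beta^{T}Y|^2}{2(1-\cos\theta)}+\frac{\psi_-(Y)^2}{2\sin^2\theta},\\
\cos\theta&=\frac{|\psi_+|^2}{2(1-\cos\theta)}+\frac{|\psi_-|^2}{2(1+\cos\theta)} .
\end{aligned} \tag{19}
$$

Suppose that $E_+\ne0$. The first equation gives $\delta=1$ and $\|\beta\|^2\ge2(1+\cos\theta)$ for the operator norm. The second gives $\|\beta\|^2\le2(1-\cos\theta)$, so $\cos\theta\le0$. The third then forces $\theta=\pi/2$ and $\psi_\pm=0$. It follows that $\beta/\sqrt2$ is an isometry of $E_+$ onto $E_-$, and so $n=2m+2$ with $m=\dim E_\pm$.

Suppose that $E_+=0$. The second equation gives $\dim E_-=1$ and $|\psi_-|^2=2\sin^2\theta$. The third gives $\theta=\pi/3$. Here $n=3$.

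In each case $A$ and $T$ have fixed constant components in a suitable frame.

### 4.2. The second derivative

Take two points, in the same or in different spacetimes, which fall under the same case and have the same $n$. Identify their tangent spaces by any linear isometry which matches $A$ and $T$. Let $D$ be the difference of the two tensors $\nabla T$. By the Ricci identity, $D$ is totally symmetric.

Consider a component of $T$ which vanishes identically on a triple of eigenbundles. Differentiating it and using (4) expresses the corresponding component of $\nabla T$ in terms of $A$ and $T$. So $D$ vanishes whenever two arguments share an eigenspace. For $n=3$ this gives $D=0$. In the even-dimensional case the only remaining component is $D(X,Y,\zeta,\bar\zeta)$, and it vanishes because $\psi_+\equiv0$.

We now apply the Cartan–Karlhede theorem [17, ch. 9] in the following form. Suppose that the curvature and its first two derivatives have the same constant components in suitable frames on two spaces, and that the second derivative does not reduce the isotropy group. Then any two of their points have isometric neighbourhoods. Hence in each case the spacetime is locally homogeneous and locally unique, and it remains only to exhibit it.

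### 4.3. The metrics

For $n=2m+2$ take $V=\mathbb C^{m+1,1}$, with the real part of its Hermitian form. Let $p,v\in\mathbb R^{m+1,1}$ be orthogonal, with $-\langle p,p\rangle=\langle v,v\rangle=1$. Put

$$
x=e^{i\phi}(p+iv),\qquad y=\tfrac12e^{i\phi}(-p+iv).
$$

The induced metric is

$$
g=\langle dp,dp\rangle+\langle dv,dv\rangle-4\langle v,dp\rangle\,d\phi . \tag{20}
$$

The operator $A$ equals $-\frac12$ on variations of $p$ orthogonal to $p$ and $v$, and $+\frac12$ on the corresponding variations of $v$. On the remaining plane it sends $e^{i\phi}v$ to $\frac i2e^{i\phi}p$, and $ie^{i\phi}p$ to $-\frac12e^{i\phi}v$. Its eigenvalues there are $\pm i/2$.

For $n=3$ let $V$ be the space of trace-free self-adjoint operators on $\mathbb R^{2,1}$, with the trace form. Take

$$
M=\{x\in V:\operatorname{tr}x^2=0,\ \operatorname{tr}x^3=3\},\qquad g=\operatorname{tr}(dx\,dx). \tag{21}
$$

The eigenvalues $x_i$ of $x$ are the cube roots of unity, and $y=x^2/3$. In an eigenbasis of $x$ the tangent vectors are the off-diagonal matrices. So $A$ has the eigenvalues $(x_i+x_j)/3$ with $i<j$, two of which are complex.

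This completes the integration.

**Theorem 1.** *Let $(M,g)$ be a conformally flat spacetime of dimension $n\ge3$ with constant Ricci eigenvalues. Then every point of a dense open subset has a neighbourhood isometric to an open subset of one of the following:*

*(i) a space of constant curvature, or a product of two spaces of opposite constant curvatures, one of which may be a line;*

*(ii) the metric (1), with $\Sigma$ and $U$ as in (I) or (II), with arbitrary $a(u)\in U$, $b(u)\in W$ and $\omega(u)\in\mathfrak{so}(W)$, on the region $\langle a,z\rangle\ne0$;*

*(iii) a positive constant multiple of (20), with $n$ even;*

*(iv) a positive constant multiple of (21), with $n=3$.*

*Conversely, all these metrics are conformally flat and have constant Ricci eigenvalues. Cases (iii) and (iv) are those with complex eigenvalues, and in these cases the subset is all of $M$.*

## 5. Invariant classification

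In cases (i), (iii) and (iv) the spacetime is locally homogeneous. The metrics (1) are in general not, but their scalar invariants can be found by a boost limit of the kind used in [18].

Substitute $u=u_0+t\tilde u$ and $r=r_0+\tilde r/t$ in (1). The result is a metric of the same form, which depends smoothly on $t$, including at $t=0$. The limit has $a=a(u_0)$ and $b=\omega=0$. By (16) it has $N=0$, so it is locally symmetric.

For $t\neq0$, the value of a scalar polynomial invariant at $\tilde u=\tilde r=0$ does not depend on $t$. It therefore equals its value in the symmetric limit, which is fixed by the eigenvalues of $A$ and their multiplicities. By continuity this holds on all of $M$. We conclude that *if a conformally flat spacetime has constant Ricci eigenvalues, then its scalar polynomial curvature invariants of all orders are constant.* If the Ricci operator is nilpotent, they all vanish.

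Where $N$ has constant non-zero rank, the geometry determines a curve of objects in $V$, up to $O(n,2)$. This curve consists of the lines $\mathbb R\ell(u)$, together with $f$ modulo $\ell$ in case (I), or with $\mathcal L(u)$ in case (II). Conversely, for given $\lambda$, the curve determines the hypersurface (14). The local equivalence problem thus reduces to the congruence of these curves.

One invariant will be needed below. Since $\langle\ell,\cdot\rangle=-\alpha\,du$, equation (12) gives

$$
\ell'=\alpha\,(y+\lambda x-\nabla_q\ell),\qquad \frac{\langle a,a\rangle}{\alpha^2}=2\lambda+\langle\nabla_q\ell,\nabla_q\ell\rangle, \tag{22}
$$

where $\nabla_q\ell\in F_0$ by (11). So the causal character of $a$ is intrinsic. For pure radiation in four dimensions the last expression is $2(\tau\bar\tau+\Lambda/6)$, with $\tau$ the usual spin coefficient. Its sign is the invariant used in [4, 5].

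## 6. Geodesic completeness

We call a point *completable* if it has a neighbourhood isometric to an open subset of a geodesically complete conformally flat spacetime with constant Ricci eigenvalues.

By (3), a geodesic with $\langle\dot x,\dot x\rangle=\varepsilon$ satisfies

$$
\ddot x=-P(\dot x,\dot x)\,x-\varepsilon y . \tag{23}
$$

We let bivectors act by $(X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$. We also fix an orthogonal splitting $V=V_+\oplus V_-$ into definite subspaces, and write $|\cdot|$ for the associated Euclidean norms.

### 6.1. A necessary condition

Suppose that $M$ is complete and that $\dim F\ge3$. Let $N$ have constant non-zero rank near a point $o$, and let $\Omega$ be the open set on which $N$ locally has that rank.

Take a geodesic $\gamma$ from $o$ with unit tangent in $F_0$. While it remains in $\Omega$ it stays in a wave front, with $\dot\gamma\in F_0$, and the vectors $\ell$ and $\ell'$ are constant along it. Since $\ddot x=-2\lambda x-f$ and $\ell'\perp f$, the function $\alpha=\langle x,\ell'\rangle$ satisfies

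$$
\ddot\alpha=-2\lambda\alpha,\qquad \dot\alpha=-\alpha\,\kappa(q,\dot\gamma). \tag{24}
$$

The second equation follows from (22).

In rank two, write $N\dot\gamma=\chi\ell$ and choose $\dot\gamma$ so that $\chi\ne0$. The identity $T(\dot\gamma,\dot\gamma,q)=T(q,\dot\gamma,\dot\gamma)$ reads $\dot\chi=2\kappa(q,\dot\gamma)\chi$, so $\chi\alpha^2$ is constant. In rank one, write $N=\Phi\,\ell\otimes\ell$. The identity $T(\dot\gamma,q,q)=T(q,\dot\gamma,q)$ shows in the same way that $\Phi\alpha$ is constant.

Suppose that $\gamma$ first leaves $\Omega$ at $t_0$. The tensor $N$ is finite there and $\ell$ is parallel. Hence $\alpha$ has a non-zero limit, and so does $\chi$ or $\Phi$.

In rank two we then have $N\dot\gamma\ne0$ with $\dot\gamma\perp\ell$ at $t_0$, so the rank is still two. This is an open condition, which contradicts the choice of $t_0$.

In rank one, $\gamma(t_0)$ must be a limit of points of rank two. Their null directions converge to that of $\ell$. So we can choose unit vectors $X_j\in F_0$ at these points, with $NX_j\ne0$ and $X_j\to\dot\gamma(t_0)$. By what was just proved, the geodesics with these tangents consist of points of rank two. They converge to $\gamma$, so $o$ is a limit of points of rank two. This is again a contradiction.

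Hence $\alpha$ solves (24) for all time and never vanishes, which requires $\dot\alpha^2+2\lambda\alpha^2\le0$. This holds for a dense set of unit vectors $\dot\gamma\in F_0$. Taking the supremum over them and using (22), we find

$$
\langle a,a\rangle\le0 .
$$

### 6.2. Complete metrics with $\lambda<0$

Suppose that $a(u_0)$ is timelike, or else that $a$ is causal near $u_0$ and we are in case (I) with $\omega c=0$. Using a cut-off, extend $a,b,\omega$ from a neighbourhood of $u_0$ to all real $u$, preserving the assumed conditions. Arrange that for large $|u|$ the vector $a$ is a constant unit timelike vector, with $b=-a/2$ and $\omega=0$. There (13) gives $(\Theta a)''=-\Theta a$, and the frame is periodic. So the frame is bounded for all $u$.

The projection of $z$ to $U$ is timelike, so $\alpha$ has no zeros. The metric (1) is therefore defined on all of $\mathbb R^2\times\Sigma$.

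The vector $f$ in (15) is bounded. Indeed $h$ is constant or lies on a sphere. If $\omega c=0$ then $\sigma=0$. If $a$ is timelike then $|z|\le C|\alpha|$, so that $\sigma$ is bounded.

Along a geodesic put $J=x\wedge\dot x$. From (23), $\langle x,f\rangle=1$ and $\langle\dot x,f\rangle=0$ we obtain

$$
\dot x=Jf,\qquad \dot J=-\varepsilon\,x\wedge f .
$$

This is a linear system for $(x,J)$ with bounded coefficients. So $x$ and $\dot x$ are bounded on any bounded parameter interval. Then $r$ and $z$ are bounded, and $\alpha$ is bounded away from zero. It follows that $\dot u=-\langle\dot x,\ell\rangle/\alpha$ is bounded, and so are $u$, $\dot r$ and $\dot z$. The tangent vector stays in a compact set, and the metric is geodesically complete.

### 6.3. Complete metrics with $\lambda=0$

Here a causal $a\in c^\perp$ is proportional to $c$, and we may reparametrise $u$ so that $a=c$. Extend $b$ and $\omega$ to all $u$, with $\omega=0$ for large $|u|$. Now $\alpha=1$, and $y=\ell'+\sigma\ell$ with $\sigma=-\langle x,\ell''\rangle$. Since $\sigma$ may be unbounded, a different argument is needed.

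Consider a geodesic on a bounded interval of its affine parameter $s$. Differentiating $\langle x,\ell\rangle=0$ and $\langle x,\ell'\rangle=1$ gives

$$
\langle\dot x,\ell\rangle=-\dot u,\qquad \ddot u=-\sigma\dot u^2 .
$$

If $\dot u$ vanishes once, it vanishes identically. Then $z$ follows a geodesic of $\Sigma$ and $\ddot r=-\varepsilon\sigma$, so the geodesic is complete.

Otherwise $u$ is monotonic, and it is affine in $s$ when $|u|$ is large. So $u$ is bounded, and with it the frame and its derivatives. The vector $L=\ell/\dot u$ satisfies $\dot L=y$. We introduce the auxiliary curve

$$
\hat x=x+\tfrac12\varepsilon sL .
$$

Its derivatives are

$$
\dot{\hat x}=\dot x+\tfrac12\varepsilon L+\tfrac12\varepsilon s\,y,\qquad \ddot{\hat x}=-P(\dot x,\dot x)\,x+\tfrac12\varepsilon s\,\dot y,
$$

where $\dot y=\dot u(\ell''+\sigma\ell')+\dot\sigma\ell$. The vectors $\hat x$ and $\dot{\hat x}$ span a totally null 2-plane $\Pi$. The vector $\ddot{\hat x}$ is orthogonal to $\Pi$ and to $\ell$, and

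$$
\langle\ddot{\hat x},\ddot{\hat x}\rangle=\tfrac14\varepsilon^2s^2\dot u^2\langle\ell'',\ell''\rangle .
$$

Since $\Pi^\perp=\Pi\oplus(\Pi^\perp\cap V_+)$, we can write

$$
\ddot{\hat x}=k+\beta_1\hat x+\beta_2\dot{\hat x},\qquad k\in V_+,\qquad |k|\le C|\dot u| .
$$

Taking the product with $\ell$ gives $\beta_2\dot u=\langle k,\ell\rangle$, so $\beta_2$ is bounded. The bivector $\hat J=\hat x\wedge\dot{\hat x}$ satisfies

$$
\hat J\ell=\dot u\,\hat x,\qquad \dot{\hat J}=\hat x\wedge k+\beta_2\hat J .
$$

Therefore $|\dot{\hat J}|\le C|\hat J|$, and $\hat J$ is bounded.

It follows that $\dot u=\langle\hat J\ell,\ell'\rangle$ and $\ddot u/\dot u=\langle\hat J\ell,\ell''\rangle$ are bounded, and hence so is $1/\dot u$. Then $\hat x$, $x$, $y$, $\dot{\hat x}=\hat Jy$ and $\dot x$ are bounded in turn. The metric is again complete.

If $\omega c=0$ then $\ell'=y$, so $\ell$ is parallel and $P=\langle b,c\rangle du^2$. These are the conformally flat plane waves.

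### 6.4. The homogeneous spaces

For (20), let $\dot p_\perp$ and $\dot v_\perp$ be the components orthogonal to $p$ and $v$, and put $\eta=\langle v,\dot p\rangle$. Along a geodesic the following quantities are conserved:

$$
\eta,\qquad |\dot p_\perp|^2+|\dot v_\perp|^2-4\eta\dot\phi,\qquad p\wedge\dot p_\perp+v\wedge\dot v_\perp-2\dot\phi\,p\wedge v .
$$

The last has squared norm $-|\dot p_\perp|^2+|\dot v_\perp|^2-4\dot\phi^2$. Subtracting this from the second shows that $\dot p_\perp$ and $\dot\phi$ are bounded, and then so is $\dot v_\perp$. The geodesic thus has bounded speed in a homogeneous Riemannian metric, and (20) is complete.

For (21), in the normalisation of section 4.1, write $\dot\gamma=\rho Y+w\zeta+\bar w\bar\zeta$ with $Y\in E_-$ a unit vector. Put $\psi=\psi_-(Y)\ne0$. By (4) the geodesic equations are

$$
\dot\rho=-\psi|w|^2,\qquad \dot w=\psi\bar\mu\rho\bar w .
$$

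Choose $w_0$ with $w_0^2=-\bar\mu$. Then $\rho=1/(\psi s)$ and $w=\rho w_0$ is a solution which blows up at a finite value of $s$. So no spacetime with these eigenvalues is complete.

We have now proved the following.

**Theorem 2.** *Every point of the spaces (i) and (iii) of theorem 1 is completable, and no point of (iv) is. For the metric (1), consider a point with $u=u_0$ near which $N$ has constant non-zero rank.*

*(a) If the point is completable and $\dim F\ge3$, then $a(u)$ is causal for all $u$ near $u_0$.*

*(b) The point is completable if $a(u_0)$ is timelike. It is also completable if $a(u)$ is causal for all $u$ near $u_0$ and either the metric describes pure radiation or the Ricci operator is nilpotent.*

For pure radiation, and for a nilpotent Ricci operator, $F$ is the whole tangent space and the criterion is exact. A conformally flat metric with non-zero pure radiation is never completable if $\Lambda>0$. If $\Lambda=0$, it is completable exactly when it is a plane wave. If $\Lambda<0$, it is completable exactly when $a$ is causal, which in four dimensions reads $\tau\bar\tau+\Lambda/6\le0$.

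Two further consequences are worth noting. If $\lambda>0$ then $U$ is spacelike, so a complete conformally flat spacetime whose Ricci operator has a single, constant and positive eigenvalue must have constant curvature. On the other hand, for any smooth $w\not\equiv0$ of compact support, (17) is a geodesically complete conformally flat metric on $\mathbb R^n$ with vanishing scalar invariants. It is not a plane wave, since its Ricci operator does not square to zero.

Theorem 2 leaves two borderline families undecided. The first is case (II) with $\dim F=2$ and $\lambda>0$. The second consists of the metrics with $\lambda<0$, other than pure radiation, for which $a$ is causal near $u_0$ and null at $u_0$.
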